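\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[The $h$-vectors of ordinary polytopes]
{A short proof of the $h$-vector formula for ordinary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisztriczky's ordinary polytopes are nonsimplicial relatives of the cyclic
polytopes. Bayer proved that, for odd $d\ge5$, an ordinary $d$-polytope with
$n+1$ vertices and characteristic $k$ has toric $h$-numbers
$h_i=\binom{k-d+i}{i}+(n-k)\binom{k-d+i-1}{i-1}$ for $1\le i\le d/2$.
Here the formula is derived from the definition of an ordinary polytope,
without a list of its facets, its face numbers, or a shelling. The proof
reduces to counting the subsets of $\{0,\ldots,n\}$ whose elements differ by
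at most $k$. A short proof is also given of Bayer's theorem that the face
numbers of a multiplicial polytope determine its flag vector.
\end{abstract}

\maketitle

\section{Introduction}

The face numbers of a simplicial polytope are often best reached through its
$h$-vector. The cyclic polytope is the standard example. All its small sets of
vertices are faces, and this one fact gives the first half of the $h$-vector.
For nonsimplicial polytopes the corresponding invariant is Stanley's toric
$h$-vector \cite{Stanley}, which is defined by a recursion over all faces and
is usually much harder to compute.

Bisztriczky \cite{Bisz-mult,Bisz} generalized simplices to {\em multiplexes},
and cyclic polytopes to {\em ordinary polytopes}. The toric $h$-vectors of
ordinary polytopes were found in dimension five by Bayer, Bruening and Stewart
\cite{BBS}, and in general by Bayer \cite{Bayer-flag}. The proof in
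\cite{Bayer-flag} starts from Dinh's inductive construction of the polytopes
and his enumeration of the faces created and destroyed at each step
\cite{Dinh}. It passes through the flag numbers and ends with an alternating
binomial sum. Bayer later gave a combinatorial treatment \cite{Bayer-shell},
which uses Dinh's list of facets to shell the polytope, to triangulate its
boundary, and to shell the triangulation.

This paper proves Bayer's formula (Theorem~\ref{main}) in the way one treats
the cyclic polytope. We show that a small set of vertices is a face of the
triangulated boundary exactly when its indices differ by at most the
characteristic. The triangulation, and its relation to Gale subsets of
intervals, are due to Bayer \cite{Bayer-shell}. That it has the same $h$-vector
as the polytope is an instance of her theorem on shallow triangulations
\cite{Bayer-weakly,Bayer-shell}. We prove what we need of these facts directly.
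The new step, in Section~\ref{sec-ord}, is to look at an edge of the
triangulation whose ends are as far apart as possible in the vertex order, and
to slide it along that order. This replaces both the list of facets and the
shellings. Section~\ref{sec-flag}, which is independent of the main proof,
treats the theorem of \cite{Bayer-flag} on flag vectors.

Here are the conventions and the background results. Vertices are named by
their indices, and a face is identified with its vertex set. The empty face
counts as a proper face. Write $[a,b]=\{a,a+1,\ldots,b\}$. The {\em width} of
a finite set $S$ of integers is $\max S-\min S$; the empty set has width $0$.

\begin{definition}[\cite{Bisz-mult}]
For $e\ge2$, an {\em $e$-multiplex} is an $e$-polytope $M$ with ordered
vertices $0,1,\ldots,p$ whose facets are $F_0=[0,e-1]$, $F_p=[p-e+1,p]$, and
$$F_j=\{i\in[0,p]: 0<|i-j|<e\}\qquad(0<j<p).$$
Points and segments are also multiplexes. The {\em excess} of a multiplex is
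$q(M)=|M|-1-\dim M$.
\end{definition}

\begin{theorem}[\cite{Bisz-mult}]\label{faces}
Each nonempty face of a multiplex is a multiplex in the induced order.
\end{theorem}

A subset $Y$ of an interval $I$ is a {\em Gale subset of $I$} if any two
elements of $I\setminus Y$ are separated by an even number of elements of $Y$.
In that case $Y\cap J$ is a Gale subset of $J$ for every interval
$J\subseteq I$. We use two textbook facts, Gale's evenness condition and the
neighborliness of cyclic polytopes.

\begin{theorem}[{\cite[Section 4.7]{Grunbaum}}]\label{cyclic}
Let $I$ be an interval with $|I|>e\ge2$. The $e$-element Gale subsets of $I$
are the facets of a simplicial $e$-polytope, the cyclic polytope on $I$. Every
set of at most $e/2$ elements of $I$ lies in one of them.
\end{theorem}

\section{Runs in multiplicial polytopes}

A {\em run} of an $e$-multiplex $M$ is a set of $e+1$ vertices that are
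consecutive in the order of $M$. An {\em overlap} is the intersection of two
successive runs. Thus $M$ has $q(M)+1$ runs and $q(M)$ overlaps, and an overlap
has $e$ elements. A set is {\em narrow in $M$} if it lies in a run.

\begin{lemma}\label{narrow}
Let $M$ be a multiplex.
\begin{enumerate}
\item A subset of a nonempty face $G$ is narrow in $G$ if and only if it is
narrow in $M$.
\item The narrow sets of $M$ that lie in no proper face are the runs and the
overlaps.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for points and segments. Let $M$ have dimension $e\ge2$
and vertex set $[0,p]$, so that its narrow sets are those of width at most $e$.

(1) By Theorem~\ref{faces} and induction we may assume that $G$ is a facet.
A subset of $F_0$ or $F_p$, or a subset of $F_j$ lying on one side of $j$, has
width less than $e$, and so is narrow in both $G$ and $M$. If $S\subseteq F_j$
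has elements on both sides of $j$, then $[\min S,\max S]$ contains exactly one
more vertex of $M$ than of $F_j$. A run of $M$ also has exactly one more vertex
than a run of $F_j$, so the two conditions agree.

(2) A narrow set $S$ that omits some $j$ with $\min S<j<\max S$ lies in $F_j$.
An interval $[a,b]$ with fewer than $e$ elements lies in $F_{b+1}$, or in $F_p$
if $b=p$. There remain the intervals with $e$ or $e+1$ elements, namely $F_0$,
$F_p$, the overlaps and the runs. No overlap or run lies in $F_0$ or $F_p$. Nor
does one lie in another $F_j$, which has at most $e-1$ vertices on each side
of~$j$.
\end{proof}

\begin{definition}[\cite{Bayer-flag}]
A polytope with ordered vertices $0,1,\ldots,n$ is {\em order-multiplicial} if
its facets, and hence all its nonempty proper faces, are multiplexes in the
induced order.
\end{definition}

Let $P$ be an order-multiplicial $d$-polytope, $d\ge2$. A {\em cell} of $P$ is
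a run of a facet; it has $d$ elements. Let $\Delta=\Delta(P)$ be the family of
all subsets of cells. The {\em carrier} of a set of vertices is the smallest
face of $P$ containing it.

\begin{proposition}\label{delta}
Let $G$ be a nonempty proper face of $P$.
\begin{enumerate}
\item A subset of $G$ belongs to $\Delta$ if and only if it is narrow in $G$.
\item The members of $\Delta$ with carrier $G$ are the runs and overlaps
of~$G$.
\item Each $(d-1)$-element member of $\Delta$ lies in at least two cells.
\item A pair $\{0,j\}$ belongs to $\Delta$ if and only if it is an edge of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a nonempty set, Lemma~\ref{narrow}(1) shows that both conditions in (1) are
equivalent to being narrow in the carrier. Then (2) follows from
Lemma~\ref{narrow}(2).

By (2), a $(d-1)$-element member of $\Delta$ is an overlap of a facet or a run
of a $(d-2)$-face. In the first case it lies in two runs of that facet. In the
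second it lies in a run of each of the two facets containing that face, and
these runs differ because their carriers do. This proves (3).

An overlap of a face omits the first vertex of that face. So by (2),
$\{0,j\}\in\Delta$ exactly when $\{0,j\}$ is a run of a face, that is, an edge.
\end{proof}

\section{Small sets in ordinary polytopes}\label{sec-ord}

\begin{definition}[\cite{Bisz}]
An order-multiplicial polytope with vertex set $[0,n]$ is {\em ordinary} if
every facet is a Gale subset of $[0,n]$. It has {\em characteristic} $k$ if the
vertices joined to $0$ by an edge are $1,2,\ldots,k$.
\end{definition}

In this section $P$ is an ordinary polytope of dimension $d=2m+1\ge5$, with
vertex set $[0,n]$ and characteristic $k$. Since every vertex is on at least
$d$ edges, $d\le k\le n$.

The next lemma is a local form of the familiar principle that the facets of one
$d$-polytope cannot form a proper subfamily of the facets of another (compare
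\cite[Lemma 2]{Bayer-Bisz}).

\begin{lemma}\label{star}
Let $T\in\Delta$, and let $I$ be an interval with $|I|>d$. If every cell
containing $T$ is a Gale subset of $I$, then every $d$-element Gale subset of
$I$ containing $T$ is a cell.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of facets containing $T$ of the cyclic $d$-polytope
on $I$. All cells containing $T$ belong to $\mathcal C$, and there is at least
one. Suppose that $\sigma,\sigma'\in\mathcal C$ share exactly $d-1$ vertices
and that $\sigma$ is a cell. By Proposition~\ref{delta}(3), a second cell
contains $\sigma\cap\sigma'$. It belongs to $\mathcal C$, so it is $\sigma'$,
because a ridge of a polytope lies in only two facets. Any two members of
$\mathcal C$ are linked by such steps, since $\mathcal C$ is the vertex set of
a face of the dual polytope, and the graph of that face is connected.
\end{proof}

\begin{theorem}\label{small}
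A set of at most $m$ vertices of $P$ belongs to $\Delta$ if and only if its
width is at most $k$.
\end{theorem}

\begin{proof}
Let $w$ be the largest width of a member of $\Delta$. The edge $\{0,k\}$ is in
$\Delta$, so $w\ge k\ge d$.

\smallskip
{\em Step 1. If $\{a,b\}\in\Delta$ and $b-a=w$, then every $d$-element Gale
subset of $[a,b]$ containing $a$ and $b$ is a cell.}
By the choice of $w$, a run of a facet $F$ that contains $a$ and $b$ begins at
$a$ and ends at $b$. It therefore equals $F\cap[a,b]$, which is a Gale subset
of $[a,b]$. Apply Lemma~\ref{star} with $T=\{a,b\}$.

\smallskip
{\em Step 2. Every pair of vertices of width $w$ is in $\Delta$, and $w=k$.}
Let $\{a,b\}$ be as in Step~1. Then $[a,a+d-2]\cup\{b\}$ is a cell, because its
complement in $[a,b]$ is an interval. So some facet $F$ satisfies
$$F\cap[a,b]=[a,a+d-2]\cup\{b\}.$$
Here $b-1\notin F$, since $w\ge d$. If $b<n$, the Gale condition forces
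$b+1\in F$. The next run of $F$ is then $[a+1,a+d-2]\cup\{b,b+1\}$, and so
$\{a+1,b+1\}\in\Delta$. If $a>0$, the mirror argument, starting from
$\{a\}\cup[b-d+2,b]$, gives $\{a-1,b-1\}\in\Delta$. Repeating these moves
reaches every pair of width $w$. In particular $\{0,w\}\in\Delta$, so $w=k$ by
Proposition~\ref{delta}(4).

\smallskip
{\em Step 3. Every $d$-element Gale subset of $[0,k]$ containing $0$ is a
cell.}
A cell containing $0$ is the first run of a facet $F$. By
Proposition~\ref{delta}(1) and (4), a vertex $j>0$ of $F$ lies in this run
exactly when $\{0,j\}$ is an edge, that is, when $j\le k$. So the cell is
$F\cap[0,k]$, a Gale subset of $[0,k]$. Apply Lemma~\ref{star} with $T=\{0\}$.

\smallskip
By Step~2, every member of $\Delta$ has width at most $k$. Conversely, let $S$
have width at most $k$ and at most $m$ elements. Put $b=\max(S\cup\{k\})$ and
$a=b-k$, so that $S\subseteq[a,b]\subseteq[0,n]$. By Theorem~\ref{cyclic},
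$S\setminus\{a\}$ lies in a $2m$-element Gale subset $Y$ of $[a+1,b]$. Then
$\{a\}\cup Y$ is a $d$-element Gale subset of $[a,b]$ containing $S$. If $a=0$,
it is a cell by Step~3. If $a>0$, it contains $b=\max S$, and is a cell by
Steps~1 and~2.
\end{proof}

\section{Toric $h$-vectors}

The toric polynomials $h(P,t)=\sum_{i=0}^d h_it^{d-i}$ and $g(P,t)$ of a
$d$-polytope $P$ are defined \cite{Stanley} by $g(\emptyset,t)=1$ and
$$h(P,t)=\sum_{G\ne P}g(G,t)(t-1)^{d-1-\dim G},\qquad
g(P,t)=\sum_{0\le i\le d/2}(h_i-h_{i-1})t^i,$$
where $G$ ranges over the proper faces and $h_{-1}=0$.

Only one enumeration is needed. For $0\le k\le n$, let $W(k,n)$ be the family
of subsets of $[0,n]$ of width at most $k$. Then
\begin{equation}\label{count}
\sum_{S\in W(k,n)}(t-1)^{k+1-|S|}=t^{k+1}+(n-k)t^k.
\end{equation}
Indeed, by the binomial theorem the subsets of $[0,k]$ contribute $t^{k+1}$,
and for each $b\in[k+1,n]$ the sets with maximum $b$ contribute $t^k$.

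\begin{proposition}\label{toric}
Every multiplex $M$ has $g(M,t)=1+q(M)t$, and every order-multiplicial polytope
$P$ of dimension $d\ge2$ has
\begin{equation}\label{hdelta}
h(P,t)=\sum_{S\in\Delta(P)}(t-1)^{d-|S|}.
\end{equation}
\end{proposition}

\begin{proof}
Points and segments have $g=1$ and excess $0$. Let $d\ge2$, and assume the
formula for $g$ in dimensions below $d$. If $G$ is a proper face of $P$ of
dimension $e\ge0$ and excess $q$, then by Proposition~\ref{delta}(2) the sets
with carrier $G$ contribute
$$(q+1)(t-1)^{d-1-e}+q(t-1)^{d-e}=g(G,t)(t-1)^{d-1-e}$$
to the right side of (\ref{hdelta}). The empty set contributes $(t-1)^d$, as
does the empty face on the left. This proves (\ref{hdelta}) in dimension $d$.

Now let $M$ be a $d$-multiplex of excess $q$. It is order-multiplicial, and by
Lemma~\ref{narrow}, $\Delta(M)$ is $W(d,d+q)$ with the runs and overlaps of $M$
removed. So (\ref{count}) and (\ref{hdelta}) give
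$$(t-1)h(M,t)=t^{d+1}+qt^d-(q+1)-q(t-1).$$
For $0\le i\le d/2$, the coefficient of $t^{d+1-i}$ on the left is
$h_i-h_{i-1}$, and $d+1-i\ge2$. Hence $g(M,t)=1+qt$.
\end{proof}

\begin{theorem}[\cite{Bayer-flag}]\label{main}
Let $n\ge k\ge d=2m+1\ge5$, and let $P$ be an ordinary $d$-polytope with $n+1$
vertices and characteristic $k$. For $1\le i\le m$,
$$h_i(P)=\binom{k-d+i}{i}+(n-k)\binom{k-d+i-1}{i-1}.$$
\end{theorem}

\begin{proof}
Putting $t=1/x$ in (\ref{hdelta}) and multiplying by $x^d$ gives
$$\sum_{i=0}^d h_ix^i=\sum_{S\in\Delta}x^{|S|}(1-x)^{d-|S|}.$$
Work with power series modulo $x^{m+1}$. Only the sets with $|S|\le m$
contribute, so by Theorem~\ref{small} we may replace $\Delta$ by $W(k,n)$. By
(\ref{count}),
$$\sum_{i=0}^d h_ix^i\equiv\frac{1+(n-k)x}{(1-x)^{k-d+1}}\pmod{x^{m+1}}.$$
Now compare coefficients of $x^i$.
\end{proof}

The other entries are given by $h_0=1$ and the symmetry $h_i=h_{d-i}$, which
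holds for all polytopes \cite{Stanley}.

\section{Flag vectors of multiplicial polytopes}\label{sec-flag}

A polytope is {\em multiplicial} if each nonempty proper face is a multiplex in
some order of its own. For $S\subseteq[0,d-1]$, the flag number $f_S(P)$ of a
$d$-polytope $P$ counts the chains of faces whose set of dimensions is $S$.
Bayer \cite{Bayer-flag} reduces the flag numbers of a multiplicial polytope to
the numbers $f_e$ and $f_{0,e}$, and then eliminates the $f_{0,e}$ by downward
induction. We keep her reduction, but obtain all the $f_{0,e}$ at once and in
closed form. The method is the classical derivation of the Dehn--Sommerville
equations from Euler's formula \cite[Chapter 9]{Grunbaum}.

We use Bisztriczky's result \cite{Bisz-mult} that for $e\ge2$ an $e$-multiplex
$G$ has $\binom{e+1}{i+1}+q(G)\binom{e-1}{i}$ faces of dimension $i$. As a sum
over all faces $K$ of $G$, this reads
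\begin{equation}\label{fmult}
\sum_{K\subseteq G}x^{\dim K+1}=(1+x)^{e+1}+q(G)\,x(1+x)^{e-1}.
\end{equation}
It also holds for $e=-1,0,1$, with $q(G)=0$. For multiplicial $P$, put
$f(P,y)=\sum_{G\ne P}y^{\dim G+1}$, and let $q_e$ be the total excess of the
$e$-faces. Thus $q_0=q_1=0$, and $q_e=f_{0,e}-(e+1)f_e$ for $e\ge2$.

\begin{theorem}
Every multiplicial $d$-polytope $P$, $d\ge2$, satisfies
\begin{equation}\label{defect}
(1+y)\sum_{e=2}^{d-1}q_e\,y^{e-1}=f(P,y)-(-1)^df(P,-1-y).
\end{equation}
Each $f_S(P)$ is a linear combination of $1,f_0(P),\ldots,f_{d-2}(P)$, with
coefficients depending only on $d$ and $S$.
\end{theorem}

\begin{proof}
For each proper face $K$, Euler's formula for the quotient $P/K$ says that
$\sum_{K\subseteq G\ne P}(-1)^{d-1-\dim G}=1$. Multiply (\ref{fmult}) by
$(-1)^{d-1-e}$ and sum over the proper faces $G$. The result is
$$f(P,x)=(-1)^d\Bigl(f(P,-1-x)+x\sum_{e=2}^{d-1}q_e(-1-x)^{e-1}\Bigr).$$
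Putting $x=-1-y$ gives (\ref{defect}). So each $q_e$ is an affine function of
the face numbers.

The second assertion is trivial for $S=\emptyset$. Otherwise let $e=\max S$, so
that $f_S(P)$ is the sum of $f_{S\setminus\{e\}}(G)$ over the $e$-faces $G$.
Each summand has the form $\alpha+\beta q(G)$, with $\alpha$ and $\beta$
depending only on $S$. This is clear for $e\le1$. For $e\ge2$ it follows from
(\ref{fmult}) by induction on $d$, since $G$ is itself multiplicial. Hence
$f_S(P)=\alpha f_e+\beta q_e$ is an affine function of the face numbers, and
$f_{d-1}$ can be eliminated by Euler's formula.
\end{proof}

\section{Conclusion}

Theorem~\ref{small} accounts for the two terms of Bayer's formula. The first
comes from the subsets of $[0,k]$, as it does for a cyclic polytope. The second
comes from the $n-k$ later vertices, each of which may be added to any small
subset of its $k$ predecessors.

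The argument uses none of the structure theory of ordinary polytopes. It even
recovers Bisztriczky's theorem \cite{Bisz} that an ordinary polytope of odd
dimension at least five has a characteristic. To see this, define $k$ to be the
largest neighbor of $0$. Steps~1 and~2 apply unchanged. For $0<j<k$, the pair
$\{j,k\}$ lies in a $2m$-element Gale subset $Y$ of $[1,k]$, because $m\ge2$.
Then $\{0\}\cup Y$ is a cell by Step~1, and $\{0,j\}$ is an edge by
Proposition~\ref{delta}(4).

\end{document}
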